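# History-Preserving Invariants of Higher Dimensional Automata Have No Effective Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** On transition systems, modal logic and the μ-calculus express exactly the bisimulation-invariant properties of first-order logic (FO) and monadic second-order logic (MSO). We prove that on higher-dimensional automata (HDAs) no logic plays the role of the μ-calculus for history-preserving or hereditary history-preserving bisimilarity: the invariant MSO sentences have no recursively enumerable syntax, already in dimension two. On finite HDAs, no recursively enumerable set of invariant MSO sentences covers even the invariant FO sentences. Both impossibility results lie one bisimulation clause away from an exact characterisation, which we also prove. Over all HDAs, the finitary path logics of Zouari, van Glabbeek and Ziemiański are expressively complete for FO.

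## 1 Introduction

Higher-dimensional automata represent $n$ simultaneously running events by an $n$-dimensional cube. Their principal causal equivalences are history-preserving (hp) and hereditary history-preserving (hhp) bisimilarity [9]. Logics whose induced equivalence is hhp-bisimilarity are known for event-based models [1, 17]. Zouari, van Glabbeek and Ziemiański [20] recently obtained such a logic for HDAs, with fragments for a spectrum of equivalences between ST- and hhp-bisimilarity.

These results say which *systems* a logic distinguishes. They leave open which *properties* it expresses. For transition systems this second question has definitive answers. Modal logic is the bisimulation-invariant part of FO, by van Benthem [2], and the μ-calculus is that of MSO, by Janin and Walukiewicz [12]. Both theorems remain true on finite systems [18, 4]; see [16] for a survey of the area. We ask for their counterparts on HDAs. To our knowledge, none was known.

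**No logic for history preservation.** A theorem of this kind gives a recursively enumerable (r.e.) set of invariant sentences that contains every invariant sentence up to equivalence. Our main result is that, for hp- and hhp-bisimilarity, no such set of MSO sentences exists. Thus no choice of modalities, event variables or fixpoint operators yields a Janin–Walukiewicz theorem with an effective translation into MSO.

This is a different phenomenon from the undecidability of hhp-bisimilarity [13], or of invariance. Ordinary bisimulation invariance of FO sentences is undecidable [3], yet modal logic is a syntax for it. We also show that hhp-invariant FO does have a syntax when infinite HDAs are admitted.

**Hiding a matrix behind a homotopy.** Two consecutive families of squares determine a Boolean matrix. An hhp-bisimulation cannot tell the $2\times2$ identity matrix from the $3\times3$ one, unless a row is singled out. We arrange that a row is singled out only after the earlier part of the path has been deformed in a prescribed way. The size of the matrix is then invariant if the deformation always exists, and this is undecidable. The failures of invariance, however, occur in a family of HDAs with decidable MSO theory. Playing a decidable theory against an r.e. syntax goes back to Stolboushkin and Taitslin's work on finite queries [19].

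#### Contributions

- The hp- and hhp-invariant parts of MSO have no effective syntax, on any class containing the finite two-dimensional HDAs (Theorem 6.1).
- On finite HDAs, no r.e. set of hhp-invariant MSO sentences covers the hp-invariant FO sentences (Theorem 6.2).
- All sixteen finitary path logics satisfy van Benthem's theorem. For ST-, shp- and qhp-bisimilarity it also holds on finite HDAs (Theorem 7.2). Here qhp-bisimilarity is hp-bisimilarity without unsubsumption.
- In each bounded dimension, ureST-bisimilarity has a Janin–Walukiewicz theorem (Theorem 7.4). This is hhp-bisimilarity without subsumption. The corresponding μ-calculus for ST-bisimilarity is incomplete (Theorem 7.5).

Our impossibility proofs use several squares with a common side, so they do not settle these questions for event structures or Petri nets. We also leave open whether ST-invariant MSO has some other effective syntax.

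**Organisation of the paper.** Sections 2 and 3 fix definitions. Section 4 extracts matrices from paths, and Section 5 hides them. Section 6 proves the impossibility theorems and Section 7 the characterisations.

## 2 Higher-dimensional automata and paths

Fix a finite alphabet $\Sigma$. We assume it contains the *base letters* $\mathtt a,\mathtt b,\mathtt c,\mathtt d,\mathtt p$ and four further letters $\mathtt f,\mathtt g,\mathtt h,\mathtt k$.

A *precubical set* is a graded set of cells. An $n$-cell $x$ has a list of $n$ labelled events. It has faces $\delta_i^0x$ and $\delta_i^1x$, in which the $i$th event is respectively unstarted and finished. These satisfy $\delta_i^\nu\delta_j^\mu=\delta_{j-1}^\mu\delta_i^\nu$ for $i<j$. An *HDA* is a precubical set with an initial vertex.

A *path* is a sequence of cells $x_0,\dots,x_m$ from the initial vertex, together with steps between them. Step $\ell$ either *starts* an event ($x_{\ell-1}=\delta_i^0x_\ell$) or *ends* one ($x_\ell=\delta_i^1x_{\ell-1}$). The *ST-trace* lists the labelled starts and ends, and links each end to its start.

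We use the following *moves* on paths [20].

- *Extension* $\hookrightarrow$ appends a step, and *restriction* $\hookleftarrow$ removes the last one.
- *Similarity* $\leftrightarrows^\ell$ exchanges steps $\ell,\ell+1$ if both are starts or both are ends.
- *Unsubsumption* $\sqsupseteq^\ell$ exchanges a start at step $\ell$ with the end of another event at step $\ell+1$.
- *Subsumption* $\sqsubseteq^\ell$ is the converse of $\sqsupseteq^\ell$.

The last three replace only the cell $x_\ell$. Similarity and unsubsumption are partial functions whose domains depend only on the ST-trace. Each cell they produce is a face of a cell of the old path. Subsumption may have many results.

An *edge path* traverses a sequence of edges, one at a time, and ends in a vertex. Its *word* is its sequence of labels. A square $q$ has two *sides*, $(\delta_2^0q,\delta_1^1q)$ and $(\delta_1^0q,\delta_2^1q)$. A *flip at place $i$* replaces edges $i,i+1$, when they form one side of a square, by the other side. It is the composite of
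$$\sqsubseteq^{2i},\qquad\leftrightarrows^{2i-1},\qquad\leftrightarrows^{2i+1},\qquad\sqsupseteq^{2i}.$$

## 3 Bisimulations and logics

**Definition 3.1** ([9, 20]). Let $I\subseteq\{\sqsubseteq,\sqsupseteq,\leftrightarrows,\hookleftarrow\}$. An *$I$-bisimulation* is a relation between the paths of two HDAs that relates the initial paths and relates only paths with equal ST-traces. Each extension or move of a kind in $I$, on either side, must be matched by a move of the same kind and position that leads to a related pair.

| Name | ST | shp | qhp | hp | ureST | hhp |
|---|---|---|---|---|---|---|
| $I$ | $\emptyset$ | $\sqsubseteq$ | $\sqsubseteq,\leftrightarrows$ | $\sqsubseteq,\sqsupseteq,\leftrightarrows$ | $\sqsupseteq,\leftrightarrows,\hookleftarrow$ | all four |

An hp-bisimulation matches flips place by place. It therefore preserves every property of edge paths built from conditions on words, Boolean connectives, and quantification over extensions and flips.

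We regard an HDA as a structure whose elements are its cells. It has a constant for the initial vertex, a unary predicate for each list of labels, and a binary relation for each $\delta_i^\nu$. FO and MSO refer to this structure. A sentence is *$I$-invariant on a class* if it does not separate $I$-bisimilar members of that class.

**Definition 3.2.** An *effective syntax* for the $I$-invariant part of FO or MSO on a class $\mathcal C$ is an r.e. set of sentences of that logic such that each is $I$-invariant on $\mathcal C$, and every sentence that is $I$-invariant on $\mathcal C$ is equivalent on $\mathcal C$ to one of them.

The finitary one-step version $\mathrm{ML}_I$ of the logic of [20] has the formulas
$$F::=\top\mid\Lambda m\mid\neg F\mid F\wedge F\mid\langle\ltimes\rangle F.$$
Here $\Lambda m$ says that the ST-trace is $m$, and $\ltimes$ is extension or a move of a kind in $I$. Evaluated at the initial path, a formula is $I$-invariant. It is also FO-definable, because it inspects only paths of bounded length.

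We use the following consequence of Büchi's theorem and backwards translation [5].

**Fact 3.3.** Suppose structures $\mathcal X_w$ are defined from words $w$ by a given FO interpretation in finitely many copies of the positions $0,\dots,|w|$. From an MSO sentence $\varphi$ one can compute a finite automaton for $\{w:\mathcal X_w\models\varphi\}$.

## 4 Matrices of paths

A *matrix* consists of sets $R,C$ of rows and columns, and relations $M,N\subseteq R\times C$.

A *bisimulation of matrices* relates rows to rows and columns to columns, so that every row and column of either matrix has a partner. If $r\sim r'$, then each column $c$ must have a partner $c'$ such that $(r,c)$ and $(r',c')$ agree on $M$ and $N$. The same is required with rows and columns exchanged, and with the two matrices exchanged. This is the bisimulation of the product modal logic $\mathrm{S5}\times\mathrm{S5}$.

**Definition 4.1.** Let $\alpha$ be an edge path with at least five edges whose word ends in $\mathtt{fgfg}$. Its *matrix* is defined as follows. The rows are the squares having the first of these two $\mathtt{fg}$-pairs as a side. The columns are those having the second as a side. Let $\alpha[r,c]$ result from flipping across both $r$ and $c$.

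- $(r,c)\in M$ if $\alpha[r,c]$ extends by an $\mathtt h$-edge that successive flips can move four places to the left.
- $(r,c)\in N$ if $\alpha[r,c]$ extends by a $\mathtt k$-edge that successive flips can move five places to the left.

The matrix is FO-definable from the last five edges. Its components $R,C,M$ depend only on the last four.

**Lemma 4.2.** Paths related by an hp-bisimulation have bisimilar matrices.

*Proof.* Let $\mathfrak R$ relate $\alpha$ and $\beta$. Let $\ell$ and $\ell+4$ be the positions of the middle vertices of the two $\mathtt{fg}$-pairs. The rows $r$ correspond to the $\sqsubseteq^\ell$-successors $\alpha_r$, and the columns $c$ to the $\sqsubseteq^{\ell+4}$-successors $\alpha^c$. Write $\alpha_r^c$ for the result of both moves. Put $r\sim r'$ if $\alpha_r\mathrel{\mathfrak R}\beta_{r'}$, and $c\sim c'$ if $\alpha^c\mathrel{\mathfrak R}\beta^{c'}$. The subsumption clause gives every row and column a partner.

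Given $r\sim r'$ and $c$, the same clause yields $c'$ with $\alpha_r^c\mathrel{\mathfrak R}\beta_{r'}^{c'}$. Unsubsumption at $\ell$ is deterministic, so $c\sim c'$. Completing the two flips also takes only deterministic moves, so $\alpha[r,c]\mathrel{\mathfrak R}\beta[r',c']$. Hence the two entries agree. The other conditions are symmetric. ∎

Let $P$ be the set of rows having an $N$-entry. We call a matrix

- *full* if $N=R\times C$;
- *wide* if three of its rows are pairwise different in $M$;
- *of type 2* if every column of $M$ is constant on $P$ and constant on $R\setminus P$;
- *of type 3* if $P\neq\emptyset$, some column of $M$ is the indicator of $P$, and some column of $M$ is not constant on $R\setminus P$.

Type 3 implies wide, and type 2 implies not wide. Bisimulations preserve fullness and membership in $P$. Related columns therefore realise the same pairs (membership in $P$, entry of $M$), so both types are preserved too. Wideness is not preserved in general.

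A *specification* consists of a sentence $V$ and two properties $\mathrm{Init},\mathrm{Goal}$ of nonempty edge paths over the base letters. All three must be preserved by hp-bisimulations. Its *test* $\psi$ is the conjunction of the following statements.

1. $V$ holds.
2. Every $\mathtt{fgfg}$-extension of a Goal path has a matrix of type 2 or 3.
3. Some $\mathtt{fgfg}$-extension of an Init path has a full and wide matrix.

**Lemma 4.3.** Suppose that in every model of $V$ in a class $\mathcal C$, every Init path is connected by flips to a Goal path. Then $\psi$ is hp-invariant on $\mathcal C$.

*Proof.* Let $\mathcal X\in\mathcal C$ satisfy $\psi$, and let $\mathcal Y$ be hp-bisimilar to it. Statement 1 transfers by assumption and statement 2 by Lemma 4.2.

Let $\gamma\theta$ witness statement 3, with $\gamma$ an Init path. Match $\gamma$ by $\gamma'$, and then $\gamma\theta$ by $\gamma'\theta'$. Then $\gamma'$ is Init, and the matrix of $\gamma'\theta'$ is full.

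Flip $\gamma$ to a Goal path $\gamma_1$. Applying these flips to $\gamma\theta$ and matching them gives related paths $\gamma_1\theta$ and $\gamma_1'\theta'$. Wideness depends only on the last four edges. So the matrix of $\gamma_1\theta$ is wide, and by statement 2 it has type 3. The matrix of $\gamma_1'\theta'$ then has type 3, so it is wide. Hence the matrix of $\gamma'\theta'$ is wide. ∎

## 5 Hiding a matrix

**Definition 5.1.** A *base* is an HDA $\mathcal B$ over the base letters, with a vertex $v_0$ and two disjoint sets of edges ending in $v_0$, called *flagged* and *named*. It is *split* if no edge path ending in a flagged edge is connected by flips to one ending in a named edge.

For a letter $t$, the *$t$-cylinder* over a graph adds two cells $y^*,y^1$ *over* each vertex or edge $y$. The cell $y^*$ has the events of $y$ and an additional $t$-event. Its faces in that direction are $y$ and $y^1$. All other faces of $y^*$ and $y^1$ are induced by those of $y$.

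We attach *gadgets* to a base. The *shape* of a gadget consists of the following.

- Two squares, $\rho$ from $v_0$ to a new vertex $v_1$, and $\kappa$ from $v_1$ to a new vertex $v_2$. Each has an *inner* side labelled $\mathtt{fg}$ and an *outer* side labelled $\mathtt{gf}$.
- An $\mathtt h$-cylinder over the outer path from $v_0$ to $v_2$.
- A $\mathtt k$-cylinder over the outer path and the named edges. In a *flagged gadget* it also covers the flagged edges. Each of these base edges gets its own copy of the two cells over its source.

The four cells over such a base edge $e$ and its source form the *end piece* of $e$.

To obtain the gadget of *size* $s$, copy the cells of the shape using a row index $r$ and a column index $c$ from $\{1,\dots,s\}$.

| Cells | Indices |
|---|---|
| $\rho$ and the outer cells strictly between $v_0$ and $v_1$ | $r$ |
| $\kappa$, the outer cells strictly between $v_1$ and $v_2$, and the cylinder cells over these outer cells or over $v_1$ | $c$ |
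| cylinder cells over cells before $v_1$, including end pieces | $r,c$ |
| all others | none |

Faces inherit the indices they carry. Finally, impose two *guards*. Doubly indexed cells of the $\mathtt h$-cylinder exist only for $r=c$. End pieces of named edges exist only for $r=1$. The remaining cells are closed under faces.

Define
$$\begin{aligned}
X(\mathcal B)&=\mathcal B\text{ with a flagged gadget of size 3 and an unflagged one of size 2},\\
Y(\mathcal B)&=\mathcal B\text{ with a flagged gadget of size 2 and an unflagged one of size 3}.
\end{aligned}$$

**Lemma 5.2.** Suppose that $X(\mathcal B)$ satisfies $V$, that one of its Init paths ends in a flagged edge, and that all its Goal paths end in named edges. Then $X(\mathcal B)\models\psi$ and $Y(\mathcal B)\not\models\psi$.

*Proof.* Consider an edge path with word $u\,\mathtt{fgfg}$, where $u$ is a nonempty word over the base letters. It reaches $v_0$ within $\mathcal B$, by some edge $e$, and then follows the inner sides of a gadget.

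After flipping across row $r$ and column $c$, an $\mathtt h$- or $\mathtt k$-edge can move left only through the cylinder cells with those indices. Hence $M$ is the identity matrix of the gadget's size. Moreover, $N=\{1\}\times C$ if $e$ is named, $N=R\times C$ if both $e$ and the gadget are flagged, and $N=\emptyset$ otherwise.

A named edge thus gives type 2 in size 2 and type 3 in size 3. The flagged Init path gives a full and wide matrix in $X(\mathcal B)$. In $Y(\mathcal B)$, every full matrix of such a path has only two rows. ∎

**Proposition 5.3.** If $\mathcal B$ is split, then $X(\mathcal B)$ and $Y(\mathcal B)$ are hhp-bisimilar.

*Proof.* We construct bisimulations for two pairs of sub-HDAs and combine them.

*Without flags.* Delete the end pieces of flagged edges. The resulting HDAs are isomorphic, by the map that fixes $\mathcal B$ and matches gadgets of equal size. This gives an hhp-bisimulation $\mathfrak R_1$ between them.

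*Without names.* Delete instead the end pieces of named edges. Match the flagged gadgets with each other, and likewise the unflagged ones. Forgetting indices now maps both HDAs onto the same shape.

A path that enters a gadget never leaves it. Its row-indexed cells form an interval. Indeed, it can leave these cells only for the inner $\mathtt g$-edge of $\rho$, for $v_1$, or for a cell over $v_1$, and no row-indexed cell is reachable from there. The same holds for column indices, with $\kappa$ and $v_2$.

A path is therefore exactly a path in the shape together with at most one value $r$ and at most one value $c$, subject to the guard. A move can add or drop indices but cannot change them. This is because, of two paths joined by a move, one consists of cells of the other and their faces.

Let $\mathfrak R_2$ relate paths with the same shape, provided that $r=c\Leftrightarrow r'=c'$ when both indices occur. Answer a move by the same move in the shape, choosing any new indices so as to preserve this equivalence. That is possible because both sizes are at least two. The guard is then satisfied, so $\mathfrak R_2$ is an hhp-bisimulation between these sub-HDAs.

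*Histories.* Let $\alpha$ be a path that leaves $\mathcal B$. Whenever it ends a base-labelled event in a cell $x$, record an edge of $\mathcal B$:

- if $x\in\mathcal B$, record the edge of $x$ in which this event runs and the other events are unstarted;
- if $x$ lies in the end piece of $e$, record $e$.

If $\alpha$ stops inside the end piece of $e$, append $e$. The resulting *history* is an edge path of $\mathcal B$ to $v_0$. If $\alpha$ visits the end piece of $e$, its history ends in $e$.

The history is determined by $\alpha$ up to and including its first gadget cell. So it is unchanged by extensions and restrictions between paths that leave $\mathcal B$.

Any other move exchanges two steps within the faces of a single cell $z$. If $z\in\mathcal B$, the history changes by a flip when both steps are ends, and is otherwise unchanged. If $z\notin\mathcal B$, then $z$ has at most one base-labelled event, and ending that event records the same edge in every face of $z$. Thus moves between paths that leave $\mathcal B$ preserve the history up to flips.

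*Combination.* Say that a path leaving $\mathcal B$ is of the *first kind* if its history is connected by flips to a path ending in a named edge, and of the *second kind* otherwise. Since $\mathcal B$ is split, paths of the first kind avoid flagged end pieces. Paths of the second kind avoid named end pieces by definition.

Both $\mathfrak R_1$ and $\mathfrak R_2$ preserve histories and are the identity on paths of $\mathcal B$. Take the union of this identity, $\mathfrak R_1$ on the first kind, and $\mathfrak R_2$ on the second.

A move from a path of either kind keeps its kind or returns to $\mathcal B$, so the corresponding relation answers it. A path of $\mathcal B$ can leave $\mathcal B$ only by extension, since entering a gadget starts an event without a base label. Answer such an extension using the relation for the kind of the new path. The union is therefore an hhp-bisimulation. ∎

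## 6 Absence of effective syntax

Let $\mathcal F_2$ be the class of finite HDAs of dimension at most two.

**Theorem 6.1.** Let $\Phi$ be an r.e. set of MSO sentences, each hhp-invariant on $\mathcal F_2$. Then some MSO sentence is hp-invariant on all HDAs but is not equivalent on $\mathcal F_2$ to any member of $\Phi$.

*Proof.* Put $\Gamma=\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$, and call each of $\mathtt a,\mathtt b$ *independent* of each of $\mathtt c,\mathtt d$. Two words are *equivalent* if they differ by exchanges of adjacent independent letters. This means that they have the same projections to $\{\mathtt a,\mathtt b\}$ and to $\{\mathtt c,\mathtt d\}$.

Call a regular language $L\subseteq\Gamma^*$ *universal* if every word is equivalent to a member of $L$. This is universality of rational relations over two-letter alphabets, which is undecidable [7]. Equivalence classes are finite, so non-universality is r.e. Hence universality is not r.e.

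*The specification.* Fix a complete deterministic automaton for $L$. Init paths are those with word in $\Gamma^*\mathtt p$, and Goal paths those with word in $L\mathtt p$. The sentence $V$ says that the last two edges can be flipped in every edge path whose word has one of the forms
$$ux\mathtt p,\qquad u\mathtt px,\qquad\mathtt puxy.$$
Here $u\in\Gamma^*$, $x\in\Gamma$, and $y$ is independent of $x$. Reachability by a word in a regular language is MSO-definable, so the test $\psi_L$ is an MSO sentence.

Suppose $L$ is universal. In any model of $V$, take an Init path and flip $\mathtt p$ to the front. Rearrange the remaining word into a member of $L$, and flip $\mathtt p$ back to the end. This reaches a Goal path. By Lemma 4.3, $\psi_L$ is hp-invariant on all HDAs.

*The bases.* For $w\notin L$, take the product of the automaton for $L$ with the complete automaton for $\{w\}$ on the states $0,\dots,|w|,\infty$. To obtain $\mathcal B_w$, add:

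- a vertex $v_0$ with one loop for each letter of $\Gamma$;
- a $\mathtt p$-edge $p_s$ from each state $s$ to $v_0$;
- for each transition $e\colon s\xrightarrow{x}s'$, a square with sides $(e,p_{s'})$ and $(p_s,x)$;
- for independent loops $x,y$, a square with sides $(x,y)$ and $(y,x)$.

The edge $p_{(q,j)}$ is named if $q$ is accepting. It is flagged if $q$ is not accepting and $j=|w|$.

The hypotheses of Lemma 5.2 hold, so $\psi_L$ is true in $X(\mathcal B_w)$ and false in $Y(\mathcal B_w)$. Edge paths ending in a flagged edge have word $w\mathtt p$. Those ending in a named edge have word in $L\mathtt p$. Flips preserve both projections, so $\mathcal B_w$ is split whenever $w$ is equivalent to no member of $L$.

*Conclusion.* Suppose the theorem fails for $\Phi$. We claim that $L$ is universal if and only if some $\varphi\in\Phi$ satisfies
$$X(\mathcal B_w)\models\varphi\quad\text{and}\quad Y(\mathcal B_w)\not\models\varphi\qquad\text{for all }w\notin L.\tag{1}$$
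If $L$ is universal, take $\varphi$ equivalent to $\psi_L$. Otherwise some $\mathcal B_w$ is split, and Proposition 5.3 rules out (1).

Each cell of $X(\mathcal B_w)$ and $Y(\mathcal B_w)$ is described by bounded data and at most one position of $w$, and its faces are FO-definable from these. By Fact 3.3, condition (1) is decidable given $L$ and $\varphi$. Universality is therefore r.e., a contradiction. ∎

On finite HDAs we can work with paths of bounded length, which makes the test first-order.

**Theorem 6.2.** Let $\Phi$ be an r.e. set of MSO sentences, each hhp-invariant on $\mathcal F_2$. Then some FO sentence is hp-invariant on all finite HDAs but is not equivalent on $\mathcal F_2$ to any member of $\Phi$.

*Proof.* We use deterministic two-counter machines started in $(q_0,0,0)$. Each non-halting state acts on one counter. It has either an increment transition, or a zero transition and a decrement transition. Non-halting is not r.e. [14].

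By inserting intermediate states and fresh halting states, we may assume the following. No transition is a loop, and any two states are joined by at most one transition, counting both directions. Moreover, $q_0$ tests counter 1, and its decrement transition leads to a halting state.

*The specification.* An edge path with word $\mathtt a^7$ *has colour* $t\ge1$ if it has an extension labelled $\mathtt{pb}^t\mathtt c$ whose $\mathtt p$-edge can be moved to the front by seven successive flips. Reserve distinct colours for the machine states, for the values in $\mathbb Z_3$ of two *residues*, and for three symbols $E_1,E_2,G$. A *configuration* is an $\mathtt a^7$-path with exactly one state and exactly one value of each residue.

The intended layout is as follows. Edges 3, 4, 5 hold counter 1, the state and counter 2. Edges 1, 2 and edges 6, 7 hold two freely adjustable reference counters. The colour $E_j$ says that counter $j$ equals its reference.

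For a transition $\tau\colon q\to q'$ on counter $j$, a *$\tau$-step* is a flip at place $2+j$ from a configuration in state $q$ to one in state $q'$. A *1-shift* is a flip at place 1, and a *2-shift* is a flip at place 6. A $j$-shift between configurations is a *$j$-rise* if it adds one to residue $j$, and a *$j$-fall* if it subtracts one.

The sentence $V$ requires the following of every configuration $\alpha$.

- **(V1)** Each $\tau$-step from $\alpha$ on counter $j$ preserves both residues and the truth value of $E_{3-j}$. Each $j$-shift leads to a configuration and preserves the state, residue $3-j$ and the truth value of $E_{3-j}$.
- **(V2)** Suppose $\alpha$ has colour $E_j$ and a $\tau$-step on counter $j$ leads to $\alpha'$.
  - If $\tau$ increments, some $j$-rise from $\alpha'$ leads to colour $E_j$.
  - If $\tau$ decrements, $\alpha$ has a $j$-fall, and every $j$-fall from $\alpha'$ leads to colour $E_j$.
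  - If $\tau$ is a zero transition, $\alpha$ has no $j$-fall, and $\alpha'$ has colour $E_j$.
- **(V3)** If the state of $\alpha$ is not halting, then $\alpha$ has a $\tau$-step for some $\tau$, or reaches colour $G$ by at most two flips at places 3 and 4.

An $\mathtt a^5$-path is Init if an $\mathtt{aa}$-extension followed by a flip at place 4 gives a configuration in state $q_0$ with colours $E_1,E_2$ and no falls. It is Goal if it has an $\mathtt{aa}$-extension of colour $G$. All these conditions use only extensions and flips of paths of bounded length. They form a specification whose test $\psi$ is first-order.

*Invariance.* Suppose that the run is infinite and that its sequence of transitions is not ultimately periodic. Take an Init path in a finite model of $V$. Write its associated configuration as $(\zeta_1^0,\mu_0,\zeta_2^0)$, where $\mu_0$ consists of edges 3, 4, 5. Shifts and $\tau$-steps change disjoint sets of edges.

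Let $Z_j$ be the set of edge pairs reachable from $\zeta_j^0$ by $j$-shifts. Consider the paths $(\zeta_1,\mu,\zeta_2)$ with $\zeta_j\in Z_j$ and $\mu$ reachable from $\mu_0$ by $\tau$-steps. By (V1) they are all configurations, and:

- the state, and hence the available $\tau$-steps, depend only on $\mu$;
- residue $j$, and hence the $j$-rises and $j$-falls, depend only on $\zeta_j$;
- $E_j$ depends only on $(\zeta_j,\mu)$.

We claim that every sequence of $\tau$-steps from $\mu_0$ follows the machine's run. We maintain the following assertion. If counter $j$ currently has value $m$, then some $\zeta\in Z_j$ satisfies $E_j(\zeta,\mu)$ and starts a sequence of exactly $m$ falls ending in an element without falls.

This holds initially. For an increment, use the rise supplied by (V2), whose reverse is a fall. For a decrement, (V2) gives $m>0$, and we follow the first fall of the sequence. For a zero transition, (V2) gives $m=0$ and preserves $E_j$. The other counter is handled by (V1). This proves the claim.

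If every reachable $\mu$ had a $\tau$-step, finiteness would give an ultimately periodic infinite sequence of them, contrary to the claim. So some reachable $\mu$ has none. Its state is not halting, and (V3) leads to colour $G$. Keeping $\zeta_1^0,\zeta_2^0$ fixed, we have connected the Init path to a Goal path by flips at places 3 and 4. By Lemma 4.3, $\psi$ is hp-invariant on finite HDAs.

*The bases.* For $n\ge2$, take vertices $u_0,\dots,u_7$, with $u_0$ initial and $v_0=u_5$. Layer $l$ consists of $\mathtt a$-edges from $u_{l-1}$ to $u_l$. Layer 4 has an edge for each state and two further edges $\top,\bot$. Every other layer has edges $0,\dots,n$. Layer 5 also has a flagged edge $\flat$ and a named edge $\sharp$. Add the following squares.

| Layers | Sides | Condition |
|---|---|---|
| 1, 2 and 6, 7 | $(i,i)$, $(i+1,i+1)$ | $i<n$ |
| 3, 4 | $(i,q)$, $(i',q')$ | a transition $q\to q'$ on counter 1 takes $i$ to $i'$ |
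| 4, 5 | $(q,i)$, $(q',i')$ | a transition $q\to q'$ on counter 2 takes $i$ to $i'$ |
| 3, 4 | $(n,q)$, $(n,\bot)$ | $q$ increments counter 1 |
| 4, 5 | $(\bot,i)$, $(\bot,\sharp)$ | $i\le n$ |
| 4, 5 | $(q,n)$, $(\bot,\sharp)$ | $q$ increments counter 2 |
| 4, 5 | $(q_0,0)$, $(\top,\flat)$ | none |

Each colour is to test whether two adjacent edges form one of a given set of pairs:

- state $q$ tests for $(q,i)$ with $0\le i\le n$, and $G$ for $(\bot,\sharp)$, in layers 4, 5;
- a residue value tests for $(i,i)$, with $i$ having that value modulo 3, in layers 1, 2 or 6, 7;
- $E_1$ and $E_2$ test for $(i,i)$ in layers 2, 3 and 5, 6 respectively.

To implement a colour $t$ on layers $l,l+1$, attach a fresh $\mathtt p$-edge at each $u_s$ with $s\ne l$. Using these edges, build a $\mathtt p$-cylinder over all the other layers. For each permitted pair, add a $\mathtt p$-cylinder over its two edges, with the shared $\mathtt p$-edges at both ends and a private one at $u_l$. Append a path labelled $\mathtt b^t\mathtt c$ to the $\mathtt p$-edge at $u_7$. That edge can then be moved to the front exactly when the path uses a permitted pair. This completes $\mathcal B_n$.

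In $X(\mathcal B_n)$, the $\tau$-steps are exactly the machine steps within the bound $n$. Rises and falls change a reference by one. This gives (V1) and (V2). A non-halting configuration without a $\tau$-step attempts an increment at $n$, and reaches $(\bot,\sharp)$ in at most two flips. This gives (V3). The path $(0,0,0,\top,\flat)$ is Init, and all Goal paths end in $\sharp$. By Lemma 5.2, $\psi$ is true in $X(\mathcal B_n)$ and false in $Y(\mathcal B_n)$.

Suppose the machine halts with counters at most $n$. Consider the $\mathtt a^5$-paths that end in $\flat$, together with those whose last three edges describe a machine configuration that halts within the bound. This set is closed under flips, for three reasons:

- by determinism, it is closed under machine steps in both directions;
- none of these machine configurations attempts an increment at $n$;
- the only flip removing $\flat$ leads to some $(i,q_0,0)$, which halts by assumption if $i=0$ and in one step otherwise.

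No member ends in $\sharp$, so $\mathcal B_n$ is split.

*Conclusion.* Suppose the theorem fails for $\Phi$. Let $S$ be the set of machines for which some $\varphi\in\Phi$ is true in all $X(\mathcal B_n)$ and false in all $Y(\mathcal B_n)$. Each cell of these HDAs is described by bounded data and at most one number $i\le n$. Its faces involve only $i-1,i,i+1,0,n$. Fact 3.3, applied to unary words, shows that $S$ is r.e.

By Proposition 5.3, $S$ contains no halting machine. By the invariance of $\psi$, it contains every machine whose run is infinite and not ultimately periodic. The machines with an ultimately periodic infinite transition sequence also form an r.e. set, since whether a given $\sigma\sigma'\sigma'\cdots$ is the run is a sentence of Presburger arithmetic. The union of the two sets is the set of non-halting machines, a contradiction. ∎

**Corollary 6.3.** For both hp- and hhp-bisimilarity:

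1. invariant MSO has no effective syntax on any class containing $\mathcal F_2$;
2. invariant FO has no effective syntax on finite HDAs.

In particular, $\mathrm{ML}_{hp}$ and $\mathrm{ML}_{hhp}$ are not expressively complete on finite HDAs.

*Proof.* Every hp-invariant sentence is hhp-invariant. An effective syntax would therefore contradict Theorem 6.1 or Theorem 6.2. ∎

## 7 Modal characterisations

We first treat FO, combining van Benthem's compactness argument with the locality method of Rosen and Otto [18, 15].

Let $\mathcal X^{[n]}$ have the cells $(x,j)$ with $j\ge0$ and $j+\dim x\le n$. Lower faces keep $j$, upper faces increase it by one, and the initial vertex has $j=0$. Its paths and moves are those of $\mathcal X$ involving at most $n$ events. An $\mathrm{ML}_I$-formula about $\mathcal X^{[n]}$ translates into one about $\mathcal X$, by guarding each extension with a finite disjunction of atoms $\Lambda m$.

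**Lemma 7.1.** Let an FO sentence $\varphi$ be hhp-invariant on all HDAs, or on finite HDAs. There is an $n$ such that $\mathcal X$ and $\mathcal X^{[n]}$ agree on $\varphi$ for every $\mathcal X$ in that class.

*Proof.* Let $\mathcal X^{(n)}$ have all cells $(x,j)$ with $0\le j\le n$, where upper faces now send $j$ to $\min(j+1,n)$. Projection to $\mathcal X$ is a bijection on paths that preserves and reflects all moves. So $\mathcal X^{(n)}$ is hhp-bisimilar to $\mathcal X$.

Treat the initial vertex as a free variable of $\varphi$. By Gaifman's theorem [8], there is a radius $s$ such that points of one structure with isomorphic $s$-neighbourhoods agree on $\varphi$. For $n>s$, the two initial vertices of $\mathcal X^{(n)}\sqcup\mathcal X^{[n]}$ have isomorphic $s$-neighbourhoods, since these contain only cells with $j+\dim x\le s$. Pointed at either vertex, the union is hhp-bisimilar to the corresponding component. ∎

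**Theorem 7.2.** For every $I$, an FO sentence is $I$-invariant on all HDAs if and only if it is equivalent to an $\mathrm{ML}_I$-formula. For $I\subseteq\{\sqsubseteq,\leftrightarrows\}$, the same holds on finite HDAs.

*Proof.* Let $\varphi$ be invariant, and take $n$ from Lemma 7.1. It suffices to define $\varphi$ on the HDAs $\mathcal X^{[n]}$.

*All HDAs.* The HDAs of dimension at most $n$ form an elementary class. Suppose $\varphi$ is not $\mathrm{ML}_I$-definable on it. Compactness gives two members that agree on $\mathrm{ML}_I$ but not on $\varphi$, and we may take them $\omega$-saturated.

Let paths $\alpha,\beta$ agree on $\mathrm{ML}_I$, and let $\alpha\ltimes\alpha'$. Each finite part of the theory of $\alpha'$ holds at some $\ltimes$-successor of $\beta$. These successors are tuples of cells, with finitely many possible sequences of face indices and labels. One such sequence works for all finite parts, and saturation realises the whole theory. So agreement on $\mathrm{ML}_I$ is an $I$-bisimulation, contradicting invariance.

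*Finite HDAs.* The *weight* of a path is the pair (length, sum of the dimensions of its cells), ordered lexicographically. It is determined by the trace and takes finitely many values in the $\mathcal X^{[n]}$. Extension and subsumption increase it, and similarity preserves it. A similarity class has at most $b$ elements, where $b$ depends only on $n$, because its paths consist of faces of the cells of any one member.

We define a finite set of formulas for each weight, by descending induction. Take the trace atoms of that weight and the formulas $\langle\ltimes\rangle F$. Here $\ltimes$ is extension or, if allowed by $I$, a subsumption, and $F$ is a Boolean combination of formulas already chosen, taken up to propositional equivalence. If $I$ allows similarity, also prefix these by every sequence of at most $b^2$ similarity modalities at positions of the path.

Agreement on the chosen formulas is an $I$-bisimulation. Weight-increasing moves are matched by construction. Similarities are deterministic, and any pair reachable by simultaneous similarities is reachable within $b^2$ moves, so they preserve agreement. Hence $\varphi$ is equivalent to a Boolean combination of the chosen formulas. ∎

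For MSO we pass from paths to cells. The transition system $K(\mathcal X)$ has as states the cells of $\mathcal X$, each equipped with a linear order on its events. A state is labelled by its list of event labels in that order. The transitions $\mathsf{end}_i$ and $\mathsf{undo}_i$ lead to the upper and lower face at the $i$th event. A $\mathsf{start}$ transition is the converse of undoing the last event. The system $K^-(\mathcal X)$ omits the $\mathsf{undo}$ transitions.

Bisimilarity of $K(\mathcal X)$ is a version, insensitive to event order, of the cell bisimilarity of Fahrenberg and Legay [6].

**Lemma 7.3.** HDAs $\mathcal X,\mathcal Y$ are ureST-bisimilar if and only if $K(\mathcal X),K(\mathcal Y)$ are bisimilar. The same holds for ST-bisimilarity and $K^-$.

*Proof.* The *state* of a path is its last cell, with events ordered by starting time. Given a ureST-bisimulation, relate the states of related paths. Extensions match $\mathsf{start}$ and $\mathsf{end}_i$. For $\mathsf{undo}_i$, move the start of the $i$th running event to the end of the path by similarities and unsubsumptions, and then restrict. The positions of these moves depend only on the trace.

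Conversely, bisimilarity of states is closed under reordering the events of both states in the same way, because the reordered pairs again form a bisimulation. Relate two paths if they have equal traces and all corresponding prefixes have bisimilar states. Extension and restriction are matched immediately. After a similarity or unsubsumption, each state along the new path arises from one along the old path by taking faces and reordering, in a way determined by the trace. So the new paths are related.

For ST-bisimilarity only the arguments about extension are needed. ∎

**Theorem 7.4.** Fix $d$. On HDAs of dimension at most $d$, a property is MSO-definable and ureST-invariant if and only if it is defined by a μ-calculus formula on $K(\mathcal X)$.

*Proof.* The system $K(\mathcal X)$ is FO-definable in $d!$ copies of $\mathcal X$. With Lemma 7.3, this gives the implication from right to left.

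For the converse we follow the strategy used by Grädel, Hirsch and Otto for guarded logics [10]. The *$\omega$-expansion* of a transition system is its tree unravelling with every successor repeated countably often. By [12], for each MSO sentence $\chi$ there is a μ-formula that holds in a system exactly when its $\omega$-expansion satisfies $\chi$. It therefore suffices to define, uniformly in MSO, an HDA ureST-bisimilar to $\mathcal X$ inside the $\omega$-expansion $T$ of $K(\mathcal X)$.

Use a set parameter to choose one $\mathsf{end}_i$-child and one $\mathsf{undo}_i$-child of each node, for each applicable $i$. For a node $t$ of dimension $n$ and $\varepsilon\in\{0,*,1\}^n$, define $t\varepsilon$ as follows. For $i=n,\dots,1$, follow the chosen $\mathsf{undo}_i$-child if $\varepsilon_i=0$, and the chosen $\mathsf{end}_i$-child if $\varepsilon_i=1$.

We build an HDA $\mathcal U$ in which each cell is assigned a node. Begin with one vertex, assigned the root. For each cell $y$ already built and each $\mathsf{start}$-child $t$ of its node, attach a cube with the labels of $t$. Identify the lower face in its last direction with $y$. If $t$ has dimension $n$, the new cells are the pairs $(t,\varepsilon)$ with $\varepsilon_n\ne0$, and they are assigned the nodes $t\varepsilon$.

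Let $\eta(y)$ be the state represented by the node of $y$. The precubical identities give
$$\eta(\delta_i^0y)=\mathsf{undo}_i\,\eta(y),\qquad\eta(\delta_i^1y)=\mathsf{end}_i\,\eta(y).$$
This is consistent on attaching faces, because undoing the last event of $t$ gives the state of its parent. By construction, every $\mathsf{start}$ transition from $\eta(y)$ lifts to $y$. Extended to all event orders, $\eta$ is therefore a functional bisimulation $K(\mathcal U)\to K(\mathcal X)$.

The HDA $\mathcal U$ has dimension at most $d$ and lives in finitely many copies of $T$. Its cells are defined inductively. A face is found by following attachments towards the root until it is a new cell. Both constructions are MSO-definable.

Given an invariant MSO sentence $\varphi$, let $\chi$ say that $\mathcal U\models\varphi$ for some choice of children. By Lemma 7.3, $T\models\chi$ if and only if $\mathcal X\models\varphi$. ∎

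The $\mathsf{undo}$ transitions cannot be dropped, even for ST-invariant properties.

**Theorem 7.5.** Some ST-invariant MSO sentence is not equivalent on $\mathcal F_2$ to any μ-formula on $K^-(\mathcal X)$.

*Proof.* Consider a square with labels $\mathtt a,\mathtt b$ and lowest vertex $v$. Its *$\mathtt a$-bit* is 1 if its $\mathtt a$-edge from $v$ ends in a vertex with an outgoing $\mathtt c$-edge, and 0 otherwise. Its *$\mathtt b$-bit* is defined likewise. Let $A_i(v)$ and $B_i(v)$ be the sets of top vertices of such squares with $\mathtt a$-bit $i$ and $\mathtt b$-bit $i$, respectively. Put
$$F(Z)=\{v: A_0(v)\cap Z\neq\emptyset,\ \text{ or }\ A_1(v)\subseteq Z\text{ and }B_1(v)\cap Z=\emptyset\}.$$

This operator is monotone. Indeed, $B_1(v)\subseteq A_0(v)\cup A_1(v)$, so the second alternative forces $B_1(v)\subseteq A_0(v)$. If enlarging $Z$ destroys that alternative, it establishes the first.

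Membership of the initial vertex in the least fixpoint of $F$ is thus MSO-definable. The relations $A_i,B_i$ are composites of transitions and modal tests in $K^-$. So every stage of the fixpoint iteration is ST-invariant, and so is the fixpoint.

Describe a square by the triple ($\mathtt a$-bit, $\mathtt b$-bit, top vertex). Define vertices $t_m$, and $s_m$ for $m\ge1$, with the following squares, each having its own edges and middle vertices:
$$\begin{aligned}
t_m&:\quad(1,0,t_j)\ \text{for }j<m,\quad(0,0,t_m),\quad(0,1,t_m);\\
s_m&:\quad(1,0,t_j)\ \text{for }j<m,\quad(0,0,s_m),\quad(1,1,t_{m-1}).
\end{aligned}$$
By induction, every $t_m$ lies in the least fixpoint. No $s_m$ does, because $s_m\in F(Z)$ requires $s_m\in Z$.

In $K^-$, a square contributes two branches to its top vertex. One starts with $\mathtt a$ and shows only the $\mathtt a$-bit. The other starts with $\mathtt b$ and shows only the $\mathtt b$-bit.

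Given a μ-formula, take an equivalent alternating parity automaton [11]. The *type* of a vertex is the set of automaton states that accept from it. Replacing a subsystem from which no transition returns by one of the same type does not affect acceptance. Hence the type of $t_m$ depends only on the set of types of the $t_j$ with $j<m$. These sets stabilise, so $t_m$ and $t_{m-1}$ have the same type for some $m$.

Redirect the $\mathtt b$-branch of the last square of $s_m$ from $t_{m-1}$ to $t_m$. This preserves the type of $s_m$ and makes it bisimilar to $t_m$. So the formula does not separate $s_m$ from $t_m$. ∎
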